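\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\title[Primitive full group C$^*$-algebras]
{Primitive full group C$^*$-algebras: \\
amalgams, HNN extensions, \\
and generalized Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Primitive C$^*$-algebras, unitary dual, groups acting on trees,
Baumslag--Solitar groups, Haagerup property.}
\subjclass[2020]{22D25, 46L05, 20E06, 20E08}

\begin{document}

\begin{abstract}
We decide when the full C$^*$-algebra is primitive for two classes of groups.
The first consists of amalgams and HNN extensions over a subgroup which is \emph{tame},
for example one which embeds in an amenable quotient of the whole group.
Here the obvious necessary condition, infinite conjugacy classes, is sufficient.
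In particular, $C^*(BS(m,n))$ is primitive if and only if $|m| \ne |n|$.
The second class is that of generalized Baumslag--Solitar groups of arbitrary rank.
Here primitivity holds exactly for the groups which have both
infinite conjugacy classes and the Haagerup property.
We deduce that there is a finitely presented Powers group whose full C$^*$-algebra
has trivial centre and is not primitive.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The first part of this paper constructs unitary representations of groups acting on trees,
in order to show that their full C$^*$-algebras are primitive.
The second part exhibits an obstruction to primitivity.
Together they settle the case of generalized Baumslag--Solitar groups.

Unless they are said to be locally compact, groups are discrete and countable.
Representations are unitary, and ideals are closed and two-sided.
We write $C^*(\Gamma)$ for the full C$^*$-algebra of a group $\Gamma$,
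and $\lambda_\Gamma$ for its left-regular representation.
\begin{itemize}
\item[$\bullet$]
A C$^*$-algebra is \emph{primitive} if it has a faithful irreducible representation.
\item[$\bullet$]
A group is \emph{icc} if it is not $\{1\}$ and the conjugacy class
of each element $\ne 1$ is infinite.
\end{itemize}
Thus $C^*(\Gamma)$ is primitive exactly when one irreducible representation of $\Gamma$
weakly contains all the others. For $\Gamma \ne \{1\}$, this forces $\Gamma$ to be icc.
The problem of deciding which icc groups have a primitive full C$^*$-algebra
was studied by Murphy \cite{Murp--03}
and by B\'edos and Omland \cite{BeOm--11, BeOm--12}, and it is open in general.

The answer is positive for amenable icc groups \cite{Murp--03}
and for non-abelian free groups \cite{Yosh--51, Choi--80}.
It is also positive for non-dihedral free products
of two non-trivial amenable groups \cite{BeOm--11, BeOm--12}, or more generally
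of two non-trivial groups with residually finite dimensional
full C$^*$-algebras \cite{DyTo--14}.
It is negative for infinite groups with Property (T),
because of the central Kazhdan projection.
To our knowledge, no answer was available for $BS(2,3)$,
nor for any other non-amenable icc Baumslag--Solitar group.

Our main result involves the following notion.
\begin{itemize}
\item[$\bullet$]
A subgroup $C$ of $\Gamma$ is \emph{tame} if $\Gamma$ has a representation
with almost invariant vectors whose restriction to $C$
is contained in a multiple of $\lambda_C$.
\end{itemize}
Finite subgroups are tame, and so are subgroups which embed
in an amenable quotient of $\Gamma$; see Lemma \ref{tame}.
We also need the following class of groups.
\begin{itemize}
\item[$\bullet$]
A \emph{generalized Baumslag--Solitar group of rank $n \ge 1$}
is the fundamental group $\Gamma$ of a finite connected graph of groups
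in which all vertex and edge groups are isomorphic to $\mathbf Z^n$.
\end{itemize}
Such a group commensurates each of its vertex groups, and this defines a
\emph{modular homomorphism} $\mu : \Gamma \longrightarrow GL_n(\mathbf R)$,
recalled in Section \ref{sectionGBS}.

\begin{Thm}
\label{Main}
(i) Let $\Gamma$ be either an amalgam $A \ast_C B$ with $A \ne C \ne B$,
or an HNN extension $HNN(G,C,\varphi)$. Assume that $C$ is tame in $\Gamma$.
Then $C^*(\Gamma)$ is primitive if and only if $\Gamma$ is icc.

(ii) Let $\Gamma$ be a generalized Baumslag--Solitar group of rank $n$.
Then $C^*(\Gamma)$ is primitive if and only if $\Gamma$ is icc
and the closure of $\mu(\Gamma)$ in $GL_n(\mathbf R)$ is amenable.

(iii) There is a finitely presented torsion-free Powers group $\Gamma$,
which is a generalized Baumslag--Solitar group of rank $2$,
such that $C^*(\Gamma)$ has centre $\mathbf C 1$ and is not primitive.
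\end{Thm}

For non-zero integers $m,n$, the group
$BS(m,n) = \langle b,t \mid t b^m t^{-1} = b^n \rangle$
is icc if and only if $|m| \ne |n|$ \cite{Stal--06}.
Since $GL_1(\mathbf R)$ is abelian, Claim (ii) gives:

\begin{Cor}
\label{BS}
The algebra $C^*(BS(m,n))$ is primitive if and only if $|m| \ne |n|$.
\end{Cor}

Cornulier and Valette \cite{CoVa--15} have shown that a generalized Baumslag--Solitar group
has the Haagerup property if and only if $\overline{\mu(\Gamma)}$ is amenable. Hence:

\begin{Cor}
\label{Haagerup}
A generalized Baumslag--Solitar group has a primitive full C$\,^*$-algebra
if and only if it is icc and has the Haagerup property.
\end{Cor}

Let us compare these statements with earlier ones.
In a free product, the representations of the two factors can be moved independently,
and the results quoted above rely on this freedom.
In an amalgam or an HNN extension, such moves have to commute with $C$.
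When $C$ is infinite, two representations of $\Gamma$ may have disjoint restrictions
to $C$, and even to all its subgroups of finite index.
For $BS(2,3)$, think of two representations in which the spectrum of $b$
consists of the primitive roots of unity of orders $5$ and $7$ respectively.
Tameness is what allows us to get around this.
It implies that $C$ is amenable, but Claim (iii) shows that ``tame''
cannot be replaced by ``amenable'' in Claim (i).
Claim (iii) also shows that central elements, such as Kazhdan projections,
do not account for all failures of primitivity.

Several ingredients come from elsewhere.
The deformation of Lemma \ref{leak} is a variant of those of
Julg and Valette \cite{JuVa--84} and of Pytlik and Szwarc \cite{PySz--86}.
The modification of an action far from a base point, which we use in
Proposition \ref{prime}, is familiar from the construction of
highly transitive actions \cite{FLMS--22}.
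Lemma \ref{Burger} adapts an argument of Burger \cite{Burg--91}.
The invariant which separates representations in Proposition \ref{obstruction}
is a unitary relative of the phenotype of \cite{CGLS}.

The \textbf{first part} proves Claim (i). It consists of
preliminaries in Section \ref{sectionreminder},
facts on trees in Section \ref{sectiontrees},
and the main construction in Section \ref{sectionjoining}.
The \textbf{second part} proves Claim (ii) in Section \ref{sectionGBS}
and Claim (iii) in Section \ref{sectionexample}.

\section{\textbf{A reminder on primitivity, and tame subgroups}}
\label{sectionreminder}

We refer to \cite{BeHV--08} for weak containment and for amenability.
A C$^*$-algebra is
\begin{itemize}
\item[$\bullet$]
\emph{prime} if any two non-zero ideals have a non-zero intersection.
\end{itemize}
The next proposition is standard.

\begin{Prop}
\label{standard}
Let $\Gamma \ne \{1\}$ be a group.
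\begin{itemize}
\item[(i)] $C^*(\Gamma)$ is primitive if and only if it is prime.
\item[(ii)] If $C^*(\Gamma)$ is primitive, then $\Gamma$ is icc.
\item[(iii)] If $\Gamma$ is amenable and icc, then $C^*(\Gamma)$ is primitive.
\end{itemize}
\end{Prop}

\noindent \emph{Proof.}
Claim (i) holds for every separable C$^*$-algebra \cite[4.3.6]{Pede--79}.
A unital primitive C$^*$-algebra has centre $\mathbf C 1$,
and the sum of a finite conjugacy class is central; this gives (ii).
In (iii), $\lambda_\Gamma$ is a faithful factor representation of $C^*(\Gamma)$,
so that $C^*(\Gamma)$ is prime.
\hfill $\square$

\begin{Lemma}
\label{tame}
Let $C$ be a subgroup of a group $\Gamma$.
\begin{itemize}
\item[(i)] If $C$ is tame, then $C$ is amenable.
\item[(ii)] Let $j$ be a homomorphism from $\Gamma$ to a second countable
amenable locally compact group $\mathcal G$.
If $j(C)$ is discrete and $C \cap \ker j$ is finite, then $C$ is tame.
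\item[(iii)] Assume that $C$ is tame, and let $I$ be a non-zero ideal of $C^*(\Gamma)$.
Then $\Gamma$ has a representation $\pi$ such that $\pi(I) \ne 0$
and such that $\pi|_C$ is contained in a multiple of $\lambda_C$.
\end{itemize}
\end{Lemma}

\noindent \emph{Proof.}
Claim (i) is Hulanicki's criterion.
For (ii), the representation $\lambda_{\mathcal G} \circ j$ has almost invariant vectors.
Its restriction to $C$ is a multiple of $\ell^2(C/(C \cap \ker j))$,
which is contained in $\lambda_C$.
For (iii), choose $\pi_0$ with $\pi_0(I) \ne 0$,
let $\sigma$ be as in the definition of tameness, and set $\pi = \pi_0 \otimes \sigma$.
Then $\pi$ weakly contains $\pi_0$, so that $\pi(I) \ne 0$.
The assertion on $\pi|_C$ follows from Fell's absorption principle.
\hfill $\square$

\section{\textbf{On half-trees and on bending}}
\label{sectiontrees}

In this section and the next, $\Gamma$ is an amalgam $A \ast_C B$ with $A \ne C \ne B$,
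or an HNN extension $HNN(G,C,\varphi)$, and $T$ is its Bass--Serre tree \cite{Serr--77}.
We give each edge of $T$ one orientation, in a $\Gamma$-invariant way,
and we denote by $E$ the set of these edges.
The group $\Gamma$ is transitive on $E$.
We fix an edge $e_0$ with stabilizer $C$, and an endpoint $v$ of $e_0$.
The distance on $T$ is denoted by $d$;
when we measure distances, an edge is identified with its midpoint.
The splitting is
\begin{itemize}
\item[$\bullet$]
\emph{elementary} if $[A:C] = [B:C] = 2$ in the case of an amalgam,
and if one of $C, \varphi(C)$ is equal to $G$ in the case of an HNN extension.
\end{itemize}

\subsection{Half-trees}
Removing an open edge from $T$ leaves two components.
\begin{itemize}
\item[$\bullet$]
A \emph{half-tree} is the vertex set $X$ of such a component,
and its \emph{root} is the endpoint of the removed edge which lies in $X$.
\end{itemize}
The complement $X^c$ of a half-tree in the vertex set of $T$ is a half-tree.

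\begin{Lemma}
\label{halftrees}
Assume that the splitting is not elementary, and let $X,Y$ be half-trees.
\begin{itemize}
\item[(i)] $Y$ contains two disjoint half-trees.
\item[(ii)] There exists $\gamma \in \Gamma$ such that $\gamma X \subset Y$.
\end{itemize}
\end{Lemma}

\noindent \emph{Proof.}
Every vertex has degree at least $2$, and every edge has an endpoint of degree at least $3$.
This gives (i).
There are two orbits of half-trees, so for (ii) it is enough to find one of each in $Y$.
For an amalgam, the orbit of a half-tree is determined by the orbit of its root.
So $Y$ itself, and a half-tree in $Y$ rooted at a neighbour of the root of $Y$, will do.
For an HNN extension, the orbit is determined by the orientation of the removed edge.
The root of $Y$ has at least two incoming and two outgoing edges,
so that both orientations occur among its edges inside $Y$.
\hfill $\square$

\begin{Lemma}
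\label{generic}
Assume that the splitting is not elementary and that $\Gamma$ is icc.
Let $X_1, X_2$ be half-trees, and let $F_1,F_2$ be finite subsets of $\Gamma$.
Then there exists $g \in \Gamma$ such that
\[
g X_1^c \subset X_2
\qquad \text{and} \qquad
g F_1 g^{-1} \cap F_2 \subset \{1\} .
\]
\end{Lemma}

\noindent \emph{Proof.}
Set $\mathcal S = \{ g \in \Gamma \mid g X_1^c \subset X_2 \}$.
By Lemma \ref{halftrees}, there are disjoint half-trees $Y_1,Y_2$
and elements $s_1,s_2,t_1,t_2 \in \Gamma$ with
$s_i X_1^c \subset Y_i$ and $t_i X_2^c \subset Y_i$ for $i=1,2$.

Let $\gamma \in \Gamma$. We claim that $\gamma Y_i \cap Y_k = \emptyset$ for some $i,k$.
The half-trees $\gamma Y_1$ and $Y_1$ are disjoint, or nested, or cover all the vertices.
In the first case, take $(i,k) = (1,1)$.
If $\gamma Y_1 \subset Y_1$, take $(1,2)$.
If $Y_1 \subset \gamma Y_1$, take $(2,1)$.
In the last case we have $\gamma Y_2 \subset Y_1$, and we take $(2,2)$.
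For such a pair, $\gamma s_i X_1^c$ and $t_k X_2^c$ are disjoint,
so that $t_k^{-1} \gamma s_i \in \mathcal S$. Hence
$\Gamma = \bigcup_{i,k} t_k \mathcal S s_i^{-1}$.

For $f_1 \ne 1$, the set $\{ g \mid g f_1 g^{-1} = f_2 \}$ is empty or is a coset
of the centralizer of $f_1$, which has infinite index.
If the lemma failed, $\mathcal S$ would be covered by finitely many cosets
of subgroups of infinite index, and so would $\Gamma$.
This is impossible by a lemma of B.H.~Neumann \cite{Neum--54}.
\hfill $\square$

\subsection{Bending a representation}
Let $\pi$ be a representation of $\Gamma$.
\begin{itemize}
\item[$\bullet$]
A \emph{bending family} for $\pi$ is a family $U = (U_e)_{e \in E}$ of unitary operators
such that $U_{\gamma e} = \pi(\gamma) U_e \pi(\gamma)^{-1}$
for all $\gamma \in \Gamma$ and $e \in E$.
\end{itemize}
Such a family is determined by $U_{e_0}$, which can be any unitary commuting with $\pi(C)$.
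If $e$ goes from $x$ to $y$, set $U(x,y) = U_e$ and $U(y,x) = U_e^{-1}$.
If $x = x_0, x_1, \dots, x_\ell = y$ is a geodesic, set
$U(x,y) = U(x_0,x_1) \cdots U(x_{\ell-1},x_\ell)$.
Since $T$ is a tree,
\[
U(x,y)U(y,z) = U(x,z)
\quad \text{and} \quad
U(\gamma x, \gamma y) = \pi(\gamma) U(x,y) \pi(\gamma)^{-1}
\]
for all vertices $x,y,z$ and all $\gamma \in \Gamma$. It follows that
\[
\pi^U(\gamma) \, = \, U(v,\gamma v) \, \pi(\gamma)
\]
defines a representation of $\Gamma$.

\section{\textbf{Joining two ideals}}
\label{sectionjoining}

The argument has two steps.
First we bend a representation in such a way that its vectors, when moved far along $T$,
end up in a multiple of the regular representation.
Then we connect two such multiples, far from the base point.

Consider a representation $\pi$ of $\Gamma$ on a space $H$, and a Hilbert space $K^0$. Set
\[
K = \ell^2(\Gamma) \otimes K^0, \qquad
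\mathcal H = H \oplus K, \qquad
\widetilde\pi = \pi \oplus (\lambda_\Gamma \otimes 1).
\]
We have $K = \bigoplus_{e \in E} K_e$, where $K_{\gamma e_0} = \ell^2(\gamma C) \otimes K^0$,
and $\widetilde\pi(\gamma) K_e = K_{\gamma e}$.
A vector of $\mathcal H$ is
\begin{itemize}
\item[$\bullet$]
\emph{supported on} a set $\Sigma$ of edges if it lies in
$H \oplus \bigoplus_{e \in \Sigma} K_e$.
\end{itemize}
Given a ray $(y_k)_{k \ge 0}$ with $y_0 = v$, and $k \ge 1$,
we denote by $X_k$ the half-tree with root $y_k$ which does not contain $y_{k-1}$.

\begin{Lemma}
\label{leak}
Assume that $C$ is tame, and let $I$ be a non-zero ideal of $C^*(\Gamma)$.
One can choose $\pi$, $K^0$, and a bending family $R$ for $\widetilde\pi$,
with the following properties.
\begin{itemize}
\item[(i)]
Each $R_e$ preserves $H \oplus K_e$, and is the identity on $K_f$ for $f \ne e$.
\item[(ii)]
There are $a \in I$, $\xi \in \mathcal H$, a ray starting at $v$,
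and a unit vector $w \in K$, such that
$\zeta = \widetilde\pi^R(a)\xi$ is a unit vector and
\begin{equation}
\label{wave}
\lim_{k \to \infty} \ \sup_{y \in X_k} \Vert R(y,v) \zeta - w \Vert \, = \, 0 .
\end{equation}
\item[(iii)]
There is a unit vector $\eta \in K^0$ with $\langle w, \delta_1 \otimes \eta \rangle \ne 0$.
\end{itemize}
\end{Lemma}

\noindent \emph{Proof.}
Take $\pi$ as in Lemma \ref{tame}.iii, and take $K^0$ such that
there is a $C$-equivariant isometry $J : H \longrightarrow \ell^2(C) \otimes K^0 = K_{e_0}$.
For $0 < \theta < \pi/2$, define $R_{e_0}$ by
\[
R_{e_0} h = (\cos\theta) h + (\sin\theta) Jh, \qquad
R_{e_0} Jh = -(\sin\theta) h + (\cos\theta) Jh
\]
for $h \in H$, and let $R_{e_0}$ be the identity on the orthogonal complement of $H \oplus JH$.
This unitary commutes with $\widetilde\pi(C)$.
It defines a bending family $R$, which satisfies (i).

We have
$\Vert \widetilde\pi^R(\gamma) - \widetilde\pi(\gamma) \Vert \le \theta \, d(v,\gamma v)$.
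Therefore $\widetilde\pi^R(a)$ tends to $\widetilde\pi(a)$ in norm as $\theta \to 0$,
for every $a \in C^*(\Gamma)$.
Fix $\theta$ so small that $\widetilde\pi^R(I) \ne 0$.
Choose $a \in I$ and $\xi$ such that $\zeta = \widetilde\pi^R(a)\xi$ has norm $1$,
and choose any ray starting at $v$.

We claim that, for every vector $\zeta' \in \mathcal H$, there is a vector $w' \in K$
such that (\ref{wave}) holds for $\zeta'$ and $w'$.
The operators $R(y,v)$ are unitary, so we may assume that $\zeta'$
is supported on a finite set $\Sigma$ of edges.
Let $k$ be so large that no edge of $\Sigma$ has both its endpoints in $X_k$. Write
\[
R(y_k,v)\zeta' = h_k + w_k, \qquad h_k \in H, \quad w_k \in K .
\]
By (i), $w_k$ is supported on the union of $\Sigma$ and of the edges of $[v,y_k]$.
For $y \in X_k$, no edge of $[y_k,y]$ belongs to this union. Hence
\[
R(y,v)\zeta' = R(y,y_k) h_k + w_k,
\quad \text{and so} \quad
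\Vert R(y,v)\zeta' - w_k \Vert = \Vert h_k \Vert .
\]
Taking $y = y_{k+1}$, we find $h_{k+1} = (\cos\theta) h_k$, so that $h_k \to 0$.
Taking $y = y_l$ with $l \ge k$, we find
$\Vert w_l - w_k \Vert \le \Vert h_k \Vert + \Vert h_l \Vert$.
Thus $(w_k)$ converges, and its limit $w'$ has the required property.
Applied to $\zeta$, the claim gives (ii).

Since $w \ne 0$, we have $\langle w, \delta_\gamma \otimes \eta \rangle \ne 0$
for some $\gamma \in \Gamma$ and some unit vector $\eta$. Observe that
\[
R(y,v) \, \widetilde\pi^R(\gamma^{-1}) \zeta
\, = \, R(y,\gamma^{-1}v) \, \widetilde\pi(\gamma^{-1}) \zeta
\, = \, \widetilde\pi(\gamma^{-1}) R(\gamma y,v) \zeta .
\]
So (ii) remains true if we replace $a$ by $\gamma^{-1}a$,
replace $w$ by $\widetilde\pi(\gamma^{-1})w$,
and replace the ray by the ray from $v$ which is cofinal with $(\gamma^{-1}y_k)_{k \ge 0}$.
After this change, (iii) holds as well.
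\hfill $\square$

\begin{Prop}
\label{prime}
Assume that the splitting is not elementary, that $C$ is tame, and that $\Gamma$ is icc.
Then $C^*(\Gamma)$ is prime.
\end{Prop}

\noindent \emph{Proof.}
Let $I_1, I_2$ be non-zero ideals. Apply Lemma \ref{leak} to each of them,
and mark the resulting objects with an index $i \in \{1,2\}$;
the rays are written $(y^i_k)$ and their half-trees $X^i_k$.
We work on $\mathcal H = \mathcal H_1 \oplus \mathcal H_2$, with
\[
\widetilde\pi = \widetilde\pi_1 \oplus \widetilde\pi_2, \qquad
R = R_1 \oplus R_2, \qquad
\rho = \widetilde\pi^R .
\]
For $\gamma \in \Gamma$, set
$\alpha_\gamma = \delta_\gamma \otimes \eta_1 \in K_1$ and
$\beta_\gamma = \delta_\gamma \otimes \eta_2 \in K_2$. Set also
\[
c \, = \, \langle w_1, \alpha_1 \rangle \langle \beta_1, w_2 \rangle \, \ne \, 0,
\qquad \varepsilon \, = \, |c|/12 .
\]
We shall find $g \in \Gamma$ such that $a_2^* g a_1 \ne 0$.
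This is enough, because $a_2^* g a_1$ belongs to $I_1 \cap I_2$.

\vskip.2cm
\emph{Step 1: choices.}
For $i = 1,2$, choose $\zeta_i' \in \mathcal H_i$, supported on finitely many edges,
with $\Vert \zeta_i' - \zeta_i \Vert \le \varepsilon$.
Choose a finite set $F_i \subset \Gamma$ containing $1$ such that
the orthogonal projection $w_i'$ of $w_i$ on $\ell^2(F_i) \otimes K_i^0$ satisfies
$\Vert w_i' - w_i \Vert \le \varepsilon$.
Let $r$ be an integer such that the four vectors $\zeta_i', w_i'$
are supported on edges at distance at most $r$ from $v$, and set $M = r+2$.
By (\ref{wave}), there is an integer $k$ such that
\begin{equation}
\label{wave2}
\Vert R(y,v) \zeta_i - w_i \Vert \le \varepsilon
\qquad \text{for } y \in X^i_k \text{ and } i = 1,2 .
\end{equation}
Let $n \ge k + 2M + 1$ be an integer; it will be taken larger in Step 3.
Lemma \ref{generic} provides $g \in \Gamma$ with
\begin{equation}
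\label{choiceg}
g (X^1_n)^c \subset X^2_n
\qquad \text{and} \qquad
g F_1 g^{-1} \cap F_2 = \{1\} .
\end{equation}
Let $v = x_0, x_1, \dots, x_\ell = gv$ be the geodesic from $v$ to $gv$.
The first condition in (\ref{choiceg}) gives $gv \in X^2_n$ and $g^{-1}v \in X^1_n$, so that
\[
x_j = y^2_j \quad \text{and} \quad x_{\ell - j} = g y^1_j
\qquad \text{for } 0 \le j \le n .
\]
Moreover $x_{n-1} \notin X^2_n$ and $x_{\ell-n+1} \in X^2_n$, so that $\ell \ge 2n-1$.
Let $e$ be the edge between $x_{n-1}$ and $x_n$. We have
\begin{equation}
\label{lengths}
\ell_1 := d(g e_0, e) \, \ge \, \ell - n \, \ge \, n-1,
\qquad
\ell_2 := d(e_0,e) \, \ge \, n-1 .
\end{equation}

\vskip.2cm
\emph{Step 2: a second bending.}
For $f \in E$, let $S_f$ be the involution of $\mathcal H$ which exchanges
$\alpha_{\gamma g}$ and $\beta_\gamma$ for every $\gamma \in \Gamma$ such that $\gamma e = f$,
and which is the identity on the orthogonal complement of these vectors.
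Then $(S_f)$ is a bending family for $\widetilde\pi$.
The vectors moved by distinct $S_f$ are orthogonal, so these operators commute.

If $\gamma e = f$, then $\alpha_{\gamma g}$ lies in $K_{1,\gamma g e_0}$,
and $d(\gamma g e_0,f) = \ell_1$.
Similarly, $\beta_\gamma$ lies in $K_{2,\gamma e_0}$, and $d(\gamma e_0,f) = \ell_2$.
Therefore:
\begin{equation}
\label{local}
S_f \text{ is the identity on } H_i,
\text{ and on } K_{i,f'} \text{ whenever } d(f',f) \ne \ell_i .
\end{equation}
In particular, $S_f$ commutes with $R_f$. Set
\[
U_f = R_f S_f \qquad \text{and} \qquad \rho' = \widetilde\pi^U .
\]
For adjacent vertices $x,y$ joined by $f$, we have $U(x,y) = R(x,y)S_f$.
From (\ref{local}) and Lemma \ref{leak}.i, we obtain by induction on $d(x,y)$:
\begin{itemize}
\item[$(*)$]
if a vector $\chi \in \mathcal H_i$ is supported on edges at distance at most $s$
from a vertex $y$, and if $d(x,y) + s < \ell_i$, then $U(x,y)\chi = R(x,y)\chi$.
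\end{itemize}
Indeed, all the intermediate vectors lie in $\mathcal H_i$ and are supported on edges
which are either on $[x,y]$ or within distance $s$ of $y$.
Such edges are at distance less than $\ell_i$ from every edge of $[x,y]$.

\vskip.2cm
\emph{Step 3: $\rho'$ is close to $\rho$.}
Let $\gamma \in \Gamma$, and let $\chi \in \mathcal H$ be supported on finitely many edges.
By $(*)$ and (\ref{lengths}), we have $\rho'(\gamma)\chi = \rho(\gamma)\chi$
as soon as $n$ exceeds a bound which depends only on $\gamma$ and $\chi$.
By density, $\rho'(a)\chi$ tends to $\rho(a)\chi$ as $n \to \infty$,
for all $a \in C^*(\Gamma)$ and $\chi \in \mathcal H$, whatever the choices of $g$.
We now fix $n$ so large that
\begin{equation}
\label{close}
\Vert \rho'(a_i)\xi_i - \zeta_i \Vert \le \varepsilon \qquad \text{for } i = 1,2 .
\end{equation}

\vskip.2cm
\emph{Step 4: the two ends of the geodesic.}
Set $p = x_{n-M}$ and $p' = x_{n+M}$. Then
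\begin{equation}
\label{threeparts}
\langle \rho'(g)\zeta_1, \zeta_2 \rangle
\, = \,
\big\langle U(p,p') \, U(p',gv) \, \widetilde\pi(g) \zeta_1 , \ U(p,v) \zeta_2 \big\rangle .
\end{equation}
We have $d(p,v) + r = n-2 < \ell_2$, so that $U(p,v)\zeta_2' = R(p,v)\zeta_2'$ by $(*)$.
Moreover $p \in X^2_k$. Pass successively from $\zeta_2$ to $\zeta_2'$,
back to $\zeta_2$, to $w_2$ by (\ref{wave2}), and to $w_2'$. This gives
\begin{equation}
\label{end}
\Vert U(p,v)\zeta_2 - w_2' \Vert \le 4\varepsilon .
\end{equation}
Likewise $d(p',gv) + r = \ell - n - 2 < \ell_1$, so that
\[
U(p',gv) \, \widetilde\pi(g) \zeta_1'
\, = \, R(p',gv) \, \widetilde\pi(g) \zeta_1'
\, = \, \widetilde\pi(g) R(g^{-1}p',v) \zeta_1' .
\]
The vertex $g^{-1}p'$ lies on $[v,g^{-1}v]$, at distance $\ell - n - M \ge k$ from $v$.
It is therefore in $X^1_k$, and as before
\begin{equation}
\label{start}
\Vert U(p',gv) \, \widetilde\pi(g)\zeta_1 - \widetilde\pi(g) w_1' \Vert \le 4\varepsilon .
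\end{equation}

\vskip.2cm
\emph{Step 5: the middle of the geodesic.}
Let $\Sigma$ be the set of the $2M$ edges of $[p,p']$; it contains $e$.
Let $\mathcal K$ be the sum of the spaces $K_{i,f'}$ with $i = 1,2$ and $f' \notin \Sigma$.
For $f \in \Sigma$, the operator $R_f$ is the identity on $\mathcal K$.
Also $S_f$ preserves $\mathcal K$, by (\ref{local}),
because $\ell_1, \ell_2 \ge 2M$ and edges of $\Sigma$ are at mutual distances less than $2M$.
Since $d(p',gv) \ge M > r$, we have $\widetilde\pi(g)w_1' \in \mathcal K$. Hence
\[
U(p,p') \, \widetilde\pi(g) w_1'
\, = \, \Big( \prod_{f \in \Sigma} S_f \Big) \widetilde\pi(g) w_1' .
\]
The product exchanges $\alpha_{\gamma g}$ and $\beta_\gamma$ whenever $\gamma e \in \Sigma$,
and it fixes the vectors orthogonal to all of these.
As $w_1' \in \mathcal H_1$ and $w_2' \in \mathcal H_2$, it follows that
\[
\big\langle U(p,p') \, \widetilde\pi(g) w_1', w_2' \big\rangle
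\, = \,
\sum_{\gamma \, : \, \gamma e \in \Sigma}
\langle w_1', \alpha_{g^{-1}\gamma g} \rangle \langle \beta_\gamma, w_2' \rangle .
\]
The term of index $\gamma$ vanishes unless $\gamma \in gF_1g^{-1} \cap F_2$.
By (\ref{choiceg}), only the term $\gamma = 1$ remains, and it is equal to $c$.

Together with (\ref{threeparts}), (\ref{end}) and (\ref{start}), this shows that
$| \langle \rho'(g)\zeta_1,\zeta_2 \rangle - c | \le 8\varepsilon$.
Using (\ref{close}) and $\varepsilon \le 1$, we obtain
\[
\big| \langle \rho'(a_2^* g a_1) \xi_1, \xi_2 \rangle - c \big|
\, \le \, 11\varepsilon \, < \, |c| .
\]
Thus $a_2^* g a_1 \ne 0$.
\hfill $\square$

\vskip.2cm
\noindent
\textbf{Proof of Claim (i) of Theorem \ref{Main}.}
The condition is necessary by Proposition \ref{standard}.ii. Assume that $\Gamma$ is icc.
If the splitting is not elementary, apply Propositions \ref{prime} and \ref{standard}.i.
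If it is elementary, either $C$ is normal with infinite dihedral quotient,
or $\Gamma$ is an ascending HNN extension of a group isomorphic to $C$.
Since $C$ is amenable by Lemma \ref{tame}.i, so is $\Gamma$,
and Proposition \ref{standard}.iii applies.
\hfill $\square$

\vskip.4cm
\begin{center}
\textbf{Second part: on generalized Baumslag--Solitar groups}
\end{center}

\section{\textbf{The modular homomorphism and the unitary dual}}
\label{sectionGBS}

Let $\Gamma$ be a generalized Baumslag--Solitar group of rank $n$.
Fix a vertex group $\Lambda \approx \mathbf Z^n$, written additively,
and set $V = \Lambda \otimes \mathbf R$.
Let $N \ge 2$ be a common multiple of the indices of the edge groups in the vertex groups,
and set $L = \Lambda \otimes \mathbf Z[1/N] \subset V$.

Following the edges of a maximal subtree of the graph,
we identify each vertex group with a lattice of $V$ which spans $L$ over $\mathbf Z[1/N]$.
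Each of the remaining edges has a stable letter $t$.
Conjugation by $t$ is an isomorphism between two such lattices,
and it extends to an element $\mu(t) \in GL(V)$ preserving $L$.
Sending the vertex groups to translations, and each $t$ to $\mu(t)$,
we obtain a homomorphism
\[
j : \Gamma \longrightarrow L \rtimes GL(L) \subset V \rtimes GL(V) ,
\]
as in \cite{GaJa--03, CoVa--15}.
It is injective on the vertex groups.
Its linear part is the modular homomorphism $\mu$.

For each $\gamma \in \Gamma$, there is a power $m$ of $N$ such that
\begin{equation}
\label{commensurate}
\gamma x \gamma^{-1} = \mu(\gamma)x \in \Lambda
\qquad \text{for all } x \in m\Lambda .
\end{equation}
Indeed, if an elliptic element fixes a vertex of the Bass--Serre tree,
its $N$-th power fixes all the neighbours of this vertex.
Hence $\gamma (m\Lambda) \gamma^{-1} \subset \Lambda$ for some power $m$ of $N$,
and we apply $j$.

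\subsection{The case of an amenable closure}

\begin{Prop}
\label{amenablecase}
If $\Gamma$ is icc and $\overline{\mu(\Gamma)}$ is amenable,
then $C^*(\Gamma)$ is primitive.
\end{Prop}

\noindent \emph{Proof.}
If the graph were a tree, the intersection of the vertex groups
would be an infinite central subgroup.
So the graph has a non-separating edge,
and $\Gamma$ is an HNN extension over the corresponding edge group $C$.
The homomorphism $j$ takes its values in the amenable locally compact group
$V \rtimes \overline{\mu(\Gamma)}$, and it maps $C$ isomorphically onto a lattice of $V$.
By Lemma \ref{tame}.ii, $C$ is tame, and Claim (i) of Theorem \ref{Main} applies.
\hfill $\square$

\subsection{Spectral measures}
The group $\Gamma$ acts on the dual space $V^*$ by
$\gamma y = y \circ \mu(\gamma)^{-1}$. Set
\[
\Lambda^* = \{ y \in V^* \mid y(\Lambda) \subset \mathbf Z \},
\qquad
L^* = \{ y \in V^* \mid y(L) \subset \mathbf Z[1/N] \} .
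\]
The subgroup $L^*$ is countable and $\Gamma$-invariant.
It is the union of the lattices $m^{-1}\Lambda^*$, where $m$ runs over the powers of $N$.

For a representation $\pi$ of $\Gamma$, let $P_\pi$ be the spectral measure of $\pi|_\Lambda$
on the dual group $V^*/\Lambda^*$.
We view $P_\pi$ as defined on the $\Lambda^*$-periodic Borel subsets of $V^*$.

\begin{Lemma}
\label{covariance}
Let $\gamma$ and $m$ be as in (\ref{commensurate}),
and let $B$ be a $m^{-1}\Lambda^*$-periodic Borel subset of $V^*$.
Then $\gamma B$ is $\Lambda^*$-periodic, and
\[
\pi(\gamma) P_\pi(B) \pi(\gamma)^{-1} = P_\pi(\gamma B) .
\]
In particular, if $B$ is $L^*$-periodic and $\Gamma$-invariant,
then $P_\pi(B)$ commutes with $\pi(\Gamma)$.
\end{Lemma}

\noindent \emph{Proof.}
By (\ref{commensurate}) we have $\gamma^{-1}\Lambda^* \subset m^{-1}\Lambda^*$,
so that $\gamma B$ is $\Lambda^*$-periodic.
For $x \in m\Lambda$, let $u_x(y) = \exp(2 i \pi y(x))$.
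Then $u_{\mu(\gamma)x} = u_x \circ \gamma^{-1}$, and (\ref{commensurate}) gives
\[
\pi(\gamma) \Big( \int u_x \, dP_\pi \Big) \pi(\gamma)^{-1}
\, = \, \int u_x \circ \gamma^{-1} \, dP_\pi .
\]
The $u_x$ are the characters of $V^*/m^{-1}\Lambda^*$.
Hence the same identity holds for all bounded Borel functions on this torus.
\hfill $\square$

\vskip.2cm
We denote by $\mathbf P(Z)$ the projective space of a real vector space $Z$.

\begin{Lemma}
\label{subspace}
If $\overline{\mu(\Gamma)}$ is not amenable,
there is a $\Gamma$-invariant subspace $Y \subsetneqq V^*$ such that
$\mathbf P(V^*/Y)$ carries no $\Gamma$-invariant probability measure.
\end{Lemma}

\noindent \emph{Proof.}
Say that a finite dimensional real $\Gamma$-module $Z$ is \emph{good}
if the image of $\Gamma$ in $GL(Z)$ has an amenable closure.
An extension of a good module by a good module is good,
as one sees on block triangular matrices.
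Let $Y$ be a good submodule of $V^*$ of maximal dimension.
Then $Y \ne V^*$, and $Z = V^*/Y$ has no non-zero good submodule.

Suppose that $\nu$ is an invariant probability measure on $\mathbf P(Z)$.
Let $Z_1$ be a subspace of minimal dimension with $\nu(\mathbf P(Z_1)) > 0$.
Its translates have equal measures, and distinct translates meet in null sets.
So there are finitely many of them, say $Z_1, \dots, Z_s$.
A subgroup $\Gamma_0$ of finite index preserves each $Z_i$.
It also preserves the restriction of $\nu$ to $\mathbf P(Z_i)$,
which vanishes on all proper projective subspaces.
By Furstenberg's lemma \cite[Section 3.2]{Zimm--84},
the stabilizer of such a measure in $PGL(Z_i)$ is compact.
Hence the image of $\Gamma_0$ in $GL(Z_1 + \dots + Z_s)$ is contained in a closed subgroup
which is isomorphic to a closed subgroup of a product of $s$ groups,
each of them compact modulo its centre.
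Thus $Z_1 + \dots + Z_s$ is a non-zero good submodule of $Z$, a contradiction.
\hfill $\square$

\begin{Lemma}
\label{Burger}
Let $Y$ be as in Lemma \ref{subspace}.
If a representation $\pi$ of $\Gamma$ has almost invariant vectors,
then $P_\pi(Y + \Lambda^*) \ne 0$.
\end{Lemma}

\noindent \emph{Proof.}
Suppose that $P_\pi(Y + \Lambda^*) = 0$,
and let $(\xi_k)$ be a sequence of almost invariant unit vectors.
Choose a Borel fundamental domain $\Omega$ for $\Lambda^*$
which is a bounded neighbourhood of $0$ in $V^*$.
Let $\nu_k$ be the probability measure on $V^*$, carried by $\Omega$,
which lifts $\langle P_\pi(\cdot)\xi_k,\xi_k \rangle$.
Then $\nu_k(Y) = 0$.
Since the $\xi_k$ are almost $\Lambda$-invariant,
$\nu_k(O) \to 1$ for every neighbourhood $O$ of $0$.

Let $\gamma$ and $m$ be as in (\ref{commensurate}).
Choose an open neighbourhood $O$ of $0$
whose translates by $m^{-1}\Lambda^*$ are pairwise disjoint.
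For a Borel set $B \subset V^*$, put $\widetilde B = (B \cap O) + m^{-1}\Lambda^*$.
The sets $B$ and $\widetilde B$ have the same intersection with $O$,
and the sets $\gamma B$ and $\gamma \widetilde B$ have the same intersection with $\gamma O$.
By Lemma \ref{covariance},
\[
| \nu_k(\gamma \widetilde B) - \nu_k(\widetilde B) |
\, \le \, 2 \Vert \pi(\gamma)\xi_k - \xi_k \Vert .
\]
Consequently
\[
| \nu_k(\gamma B) - \nu_k(B) |
\, \le \, 2 \Vert \pi(\gamma)\xi_k - \xi_k \Vert
+ (1 - \nu_k(O)) + (1 - \nu_k(\gamma O)) ,
\]
and this bound tends to $0$ independently of $B$.
Push the $\nu_k$ forward by the equivariant map
$V^* \smallsetminus Y \longrightarrow \mathbf P(V^*/Y)$.
Any weak$^*$ cluster point of the images is an invariant probability measure,
contrary to the choice of $Y$.
\hfill $\square$

\subsection{The case of a non-amenable closure}

\begin{Prop}
\label{obstruction}
If $\overline{\mu(\Gamma)}$ is not amenable, then $C^*(\Gamma)$ is not primitive.
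\end{Prop}

\noindent \emph{Proof.}
Let $Y$ be as in Lemma \ref{subspace}, and let $q$ be a prime not dividing $N$. Set
\[
B_0 = Y + L^*, \qquad B_1 = (Y + q^{-1}L^*) \smallsetminus B_0 .
\]
These are disjoint Borel sets, both $L^*$-periodic and $\Gamma$-invariant.

We check first that $B_1$ meets $q^{-1}\Lambda^*$.
The rational points of $Y$ form a proper subspace of $\Lambda^* \otimes \mathbf Q$,
so they all vanish on some primitive vector $x_0 \in \Lambda$.
Choose $y_0 \in \Lambda^*$ with $y_0(x_0) = 1$.
If we had $q^{-1}y_0 = y + l$ with $y \in Y$ and $l \in L^*$, then $y$ would be rational,
and $q^{-1} = l(x_0)$ would belong to $\mathbf Z[1/N]$.
This is false, so that $q^{-1}y_0 \in B_1$.

Through $j$, the group $\Gamma$ acts on the finite set $L/qL$.
Let $\kappa_0$ be the associated permutation representation.
Its restriction to $\Lambda$ is the regular representation of $\Lambda/q\Lambda$,
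and so contains all the characters in $q^{-1}\Lambda^*/\Lambda^*$.
By Lemma \ref{covariance}, the range of $P_{\kappa_0}(B_1)$ defines a subrepresentation $\kappa$.
It is non-zero and finite dimensional,
and $\kappa|_\Lambda$ is a sum of characters given by points $y_1, \dots, y_s$ of $B_1$.

Suppose now that $\pi$ is a faithful irreducible representation of $C^*(\Gamma)$.
Since $\pi$ weakly contains the unit representation,
Lemma \ref{Burger} gives $P_\pi(B_0) \ne 0$.
Since $\pi$ weakly contains $\kappa$,
the representation $\pi \otimes \overline\kappa$ has almost invariant vectors.
Lemma \ref{Burger} now gives
\[
0 \, \ne \, P_{\pi \otimes \overline\kappa}(B_0)
\, = \, \bigoplus_{i=1}^s P_\pi(B_0 + y_i) .
\]
The set $B_0$ is a subgroup of $Y + q^{-1}L^*$, and $B_1$ is its complement,
so that $B_0 + y_i \subset B_1$. Hence $P_\pi(B_1) \ne 0$.
By Lemma \ref{covariance}, the non-zero orthogonal projections $P_\pi(B_0)$ and $P_\pi(B_1)$
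commute with $\pi(\Gamma)$. This contradicts irreducibility.
\hfill $\square$

\vskip.2cm
\noindent
\textbf{Proof of Claim (ii) of Theorem \ref{Main}.}
Combine Propositions \ref{standard}.ii, \ref{amenablecase} and \ref{obstruction}.
\hfill $\square$

\section{\textbf{An example with trivial centre}}
\label{sectionexample}

We use a notion of de la Harpe and Pr\'eaux \cite{HaPr--11}.
An action of a group $\Gamma$ on a countable tree $T$ with $\partial T \ne \emptyset$ is
\begin{itemize}
\item[$\bullet$]
\emph{slender} if no element $\gamma \ne 1$ fixes pointwise
a non-empty open subset of $\partial T$.
\end{itemize}
We need two results from \cite[Sections 3 and 5]{HaPr--11}.
First, by Baire's theorem, a slender action has a point of $\partial T$
with trivial stabilizer.
Second, if a non-elementary HNN extension acts slenderly on its Bass--Serre tree,
then it is a Powers group; in particular it is icc,
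and its reduced C$^*$-algebra is simple.

\begin{Prop}
\label{centre}
Let $\Gamma$ act slenderly on a countable tree $T$, with finitely many orbits of vertices.
Then the centre of $C^*(\Gamma)$ is $\mathbf C 1$.
\end{Prop}

\noindent \emph{Proof.}
Let $\omega \in \partial T$ have trivial stabilizer.
A ray to $\omega$ meets some orbit $\Gamma v$ in infinitely many vertices $g_k v$.
For $\gamma \ne 1$ we have $\gamma\omega \ne \omega$,
and therefore $d(g_k v, \gamma g_k v) \to \infty$.

Let $z$ be central and let $\phi$ be a state of $C^*(\Gamma)$.
For $0 < r < 1$, the function $\gamma \longmapsto r^{d(v,\gamma v)}$
is of positive type \cite{JuVa--84}.
Hence $\phi_r(\gamma) = \phi(\gamma) \, r^{d(v,\gamma v)}$ defines a state.
We have $|\phi_r(g_k^{-1}\gamma g_k)| \le r^{d(g_k v, \gamma g_k v)}$,
so the states $\phi_r(g_k^{-1} \cdot g_k)$ converge weak$^*$ to the canonical trace $\tau$.
All of them take the value $\phi_r(z)$ at $z$, whence $\phi_r(z) = \tau(z)$.
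Letting $r$ tend to $1$, we get $\phi(z) = \tau(z)$.
This holds for every state $\phi$, so that $z = \tau(z)1$.
\hfill $\square$

\vskip.2cm
\noindent
\textbf{Proof of Claim (iii) of Theorem \ref{Main}.}
Let $\Lambda = \mathbf Z^2$, and let $G = \Lambda \rtimes F_2$,
where the two free generators of $F_2$ act by the matrices
$\left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix} 1 & 0 \\ 1 & 1 \end{smallmatrix}\right)$. Set
\[
\Gamma \, = \, \big\langle G, t \ \big\vert \
t (2x) t^{-1} = 3x \ \text{ for all } x \in \Lambda \big\rangle .
\]
This is a generalized Baumslag--Solitar group of rank $2$,
defined by a graph with one vertex and three loops.
It is finitely presented and torsion-free.
The group $\mu(\Gamma)$ contains the discrete non-amenable group $SL_2(\mathbf Z)$,
so that $C^*(\Gamma)$ is not primitive, by Proposition \ref{obstruction}.

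Let $T$ be the Bass--Serre tree of the displayed HNN extension, which is not elementary.
An element which fixes the axis of $t$ pointwise is a vector $x \in \Lambda$
such that $t^k x t^{-k} \in \Lambda$ for all $k \in \mathbf Z$.
Applying $j$, we find $(3/2)^k x \in \Lambda$ for all $k$, so that $x = 0$.
Some half-tree contains the axis of $t$.
By Lemma \ref{halftrees}.ii, every half-tree contains a translate of this axis.
Hence only the identity fixes a half-tree pointwise.

Suppose that $\gamma$ fixes a non-empty open subset of $\partial T$ pointwise.
Then $\gamma$ fixes all the ends of some half-tree $X$.
Every vertex of $X$ is the centre of a tripod with its three ends in $X$,
because all degrees are at least $4$.
So $\gamma$ fixes $X$ pointwise, and $\gamma = 1$.
The action is therefore slender.
It follows that $\Gamma$ is a Powers group,
and that the centre of $C^*(\Gamma)$ is $\mathbf C 1$ by Proposition \ref{centre}.
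\hfill $\square$

\end{document}
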